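\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,square]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\ID}{\mathbb{D}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{\bf\large FINITE DIMENSIONAL SMOOTHING AND\\ FUNCTIONAL APPROXIMATION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Barbour, Ross and Zheng turns bounds for smooth functionals of a
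c\`adl\`ag process into bounds for Lipschitz functionals and for probabilities
of arbitrary events. We give a short proof, with the same constants, in which
all the smoothing is done in Euclidean space. Every derivative estimate comes
from the first absolute moment of a normal random variable, and no change of
measure or stochastic integral is needed. The printed hypothesis of the
theorem requires a correction at time zero. We show that the conclusions can
fail without it, and prove what holds in that case. As a by-product, a
different choice of coordinates in our proof improves the rates of convergence
that the theorem gives.
\end{abstract}

\section{Introduction}

In the form developed for processes by \citet{Barbour1990}, Stein's method
\citep{Stein1972} compares a c\`adl\`ag process $X$ with a continuous
process~$Z$ by bounding
\[
   |\IE h(X)-\IE h(Z)|
\]
for test functions $h$ that have a Lipschitz second derivative in the uniform
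norm. The method copes well with dependence; see \citet{Kasprzak2020} and
\citet{DK2021}. However, the functionals that one most wants to use, such as
the maximum of the path or the indicator of a boundary crossing, are not
smooth enough to be test functions.

This difficulty was overcome by Barbour, Ross and Zheng
\citeyearpar[Theorem~1.1]{BRZ}, whose paper we refer to as [BRZ]. They replace
a path $w$ by its moving average $w_\eps$, add a small Brownian motion with a
Gaussian starting point, and prove that the expected value of any bounded
measurable functional of the result is a smooth function of~$w$. Nearly all
the work lies in this last step, which is their Lemma~1.11. It uses a
Cameron--Martin formula, an induction over set partitions to differentiate the
density, an approximation of Wiener integrals to reverse the change of
measure, and, for Lipschitz functionals, a second induction that relies on
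Fernique's theorem.

Our purpose is to prove the theorem without any of these. We record the
increments of $w_\eps$ on a grid, and add independent normal random variables
to them. The resulting test function is an ordinary convolution on $\IR^N$,
composed with a linear map. One short estimate bounds its derivatives of all
orders, and the same estimate, applied to differences, covers the Lipschitz
case. Since the bounds do not depend on~$N$, the mesh can be sent to zero in
the final inequalities. The smoothness of a limiting functional never has to
be considered.

One correction to the statement is unavoidable. The definition of the test
functions in [BRZ] contains a condition indexed by times $s,t\in[0,T]$. The
proof given there verifies it only for $s,t\in(0,T]$, and with the printed
range the theorem is false. We therefore state Theorem~\ref{thm} with
$s,t\in(0,T]$. Proposition~\ref{prop:zero} deals with the printed range. Under
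that reading, the theorem holds unchanged for processes that start at a common
fixed point, and holds in general after three terms have been doubled.

\subsection{Related approaches to smoothing}

The closest work is [BRZ] itself. We take from it the moving average, the
choice of noise (ours is theirs, observed on a grid), and the final comparison
of a set with its enlargements. That Gaussian convolution is smoothing in
Cameron--Martin directions goes back to \citet{Gross1967}; see also
\citet[Chapter~II]{Kuo1975}. \citet{BGRS} adapt the method of [BRZ] to random
fields on spheres, again working with a Cameron--Martin space.

In finite dimensions, Gaussian smoothing is a standard tool, both in Stein's
method \citep{Raic2018} and in the proof of Yurinskii's coupling; for the
latter, see \citet[Chapter~10]{Pollard2002} and \citet{CMU}. To bound a $k$th
derivative, we split the Gaussian kernel into $k$ factors and differentiate
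each of them once. This device is borrowed from semigroup theory; compare
\citet[Section~2.4]{Pazy1983}.

Discretization in time is also used by \citet{CD2020}, and by \citet{CKD2026}
for mixing sequences. They apply Stein's method to the discretized process,
with an error that grows with the dimension, so that the mesh has to be
optimized. Here the grid serves only to construct test functions, and it does
not appear in the result.

\subsection{Test functions}

Fix $T\ge1$, and write $\ID$ for the space of c\`adl\`ag paths
$w\colon[0,T]\to\IR^d$. Euclidean norms are denoted by $|\cdot|$, and
$\|w\|:=\sup_u|w(u)|$. Distances and Fr\'echet derivatives on $\ID$ refer to
$\|\cdot\|$, whereas measurability refers to the Skorokhod topology. For a
multilinear form $A$, put $\|A\|:=\sup_{\|w\|=1}|A[w,\dots,w]|$. The class
$M^0$ consists of the measurable, twice differentiable $h\colon\ID\to\IR$ for
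which
\[
 \|h\|_{M^0}:=\sup_w|h(w)|+\sup_w\|Dh(w)\|+\sup_w\|D^2h(w)\|
   +\sup_{w,\,z\ne0}\frac{\|D^2h(w+z)-D^2h(w)\|}{\|z\|}
\]
is finite. With $I_t:=\one_{[t,T]}$ and $c>0$, we say that $h\in M^0$ belongs
to $M^0_c$ if
\begin{equation}\label{smooth}
 \sup_w\bigl|D^2h(w)[x_1I_r,\,x_2(I_s-I_t)]\bigr|\le c\,|x_1|\,|x_2|\,|t-s|^{1/2}
\end{equation}
for all $x_1,x_2\in\IR^d$, $r\in[0,T]$ and $s,t\in(0,T]$. The class $\cH$
consists of the measurable $h$ such that $|h(w)|\le1$ and
$|h(w)-h(z)|\le\|w-z\|$ for all $w,z\in\ID$; its members need not be
differentiable. For $K\subseteq\ID$ and $\eta>0$, put
\[
 K^\eta:=\{w\colon \operatorname{dist}(w,K)<\eta\},\qquad
 K^{-\eta}:=((K^c)^\eta)^c .
\]
The uniform and Skorokhod topologies agree on continuous paths, so
$\IP(Z\in K^{\pm\eta})$ is well defined if $Z$ is almost surely continuous.

We continue each $w\in\ID$ to $\IR$, by $w(0)$ to the left of $0$ and by
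$w(T)$ to the right of~$T$, and define its moving average by
\[
 w_\eps(u):=\frac1{2\eps}\int_{u-\eps}^{u+\eps}w(t)\,dt,\qquad 0\le u\le T .
\]
The constants of [BRZ] are conveniently expressed through the two quantities
\begin{equation}\label{vb}
 v:=\frac{\sqrt{T+\eps^2}}{\eps\delta},\qquad
 b:=\frac{\sqrt{2+\eps}}{2\eps\delta},\qquad \eps,\delta>0 .
\end{equation}
They are $C_0:=c_0(v):=1+v+\sqrt2\,v^2+\sqrt{50/\pi}\,v^3$, and
\[
 \fc_1:=\sqrt2\,vb=\frac{\sqrt{(1+\eps/2)(T+\eps^2)}}{\eps^2\delta^2},\qquad
 \fc_2:=\sqrt{2/\pi}\;b=\frac1{\eps\delta}\sqrt{\frac{2+\eps}{2\pi}} .
\]
Throughout, $B$ is a standard Brownian motion in $\IR^d$, and $B_{[0,1]}$ is
its restriction to $[0,1]$.

\begin{theorem}[Barbour, Ross and Zheng]\label{thm}
Let $X$ and $Z$ be random elements of $\ID$, with $Z$ almost surely
continuous. Assume that $\kappa_1,\kappa_2\ge0$ satisfy
\begin{equation}\label{hyp}
 |\IE h(X)-\IE h(Z)|\le\kappa_1\|h\|_{M^0}+c\,\kappa_2
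\end{equation}
for all $c>0$ and $h\in M^0_c$. Then, for all measurable $K\subseteq\ID$ and
all $\eps,\delta,\theta,\gamma>0$,
\begin{equation}\label{sets}
 |\IP(X\in K)-\IP(Z\in K)|\le\Delta
   +\IP\bigl(Z\in K^{2(\theta+\gamma)}\setminus K^{-2(\theta+\gamma)}\bigr),
\end{equation}
where
\[
 \Delta:=C_0\kappa_1+\fc_1\kappa_2+\IP(\|X_\eps-X\|\ge\theta)
   +\IP(\|Z_\eps-Z\|\ge\theta)+6d\,e^{-\gamma^2/(8dT\delta^2)} .
\]
Also, for all $h\in\cH$ and $\eps,\delta\in(0,1)$,
\begin{equation}\label{lip}
\begin{split}
 |\IE h(X)-\IE h(Z)|&\le\IE\|X_\eps-X\|+\IE\|Z_\eps-Z\|
    +2\delta\bigl(\sqrt T\,\IE\|B_{[0,1]}\|+\sqrt d\bigr)\\
 &\qquad+4(T+2)\eps^{-2}\delta^{-2}\kappa_1+\fc_2\kappa_2 .
\end{split}
\end{equation}
\end{theorem}

\begin{remark}\label{rem}
As in [BRZ], we obtain \eqref{sets} from the one-sided inequality
\begin{equation}\label{oneside}
 \IP(X\in K)\le\IP\bigl(Z\in K^{2(\theta+\gamma)}\bigr)+\Delta .
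\end{equation}
Hence the L\'evy--Prokhorov distance between the laws of $X$ and $Z$ is at most
$\max\{2(\theta+\gamma),\Delta\}$. Their bounded Wasserstein distance, which
is the supremum over $\cH$ of the left side of \eqref{lip}, is at most the
right side of \eqref{lip}.
\end{remark}

We turn to the role of time zero. Let $\widetilde M^0_c\subseteq M^0_c$ be the
class printed in [BRZ], for which \eqref{smooth} is required for all
$s,t\in[0,T]$. In Remark~1.12 of [BRZ], condition \eqref{smooth} is checked by
treating the continuation of $I_s-I_t$ as the indicator of $[s,t)$. This is
correct for $0<s<t$, but for $s=0$ the continuation is the indicator of
$(-\infty,t)$. The consequences are as follows; the proof is in
Appendix~\ref{app}.

\begin{proposition}\label{prop:zero}
In Theorem~\ref{thm}, assume \eqref{hyp} only for $h\in\widetilde M^0_c$,
$c>0$.
\begin{enumerate}
\item[\rm(i)] If $X(0)=Z(0)=x_0$ almost surely, for some $x_0\in\IR^d$, then
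\eqref{sets} and \eqref{lip} hold as stated.
\item[\rm(ii)] In general, they hold after $\|X_\eps-X\|$, $\|Z_\eps-Z\|$ and
$\kappa_2$ have each been multiplied by~$2$.
\item[\rm(iii)] Both can fail if the two norms are multiplied instead by any
$\beta\in[1,2)$, whatever constant multiplies~$\kappa_2$. In particular, both
can fail as stated.
\end{enumerate}
\end{proposition}

Our proof of Theorem~\ref{thm} leaves some freedom in the choice of
coordinates. If the noise is added to the path before the moving average is
taken, the derivative bounds are retained, but the perturbation is much
smaller when $\eps$ is small. This gives the following complement, which is
not needed for the theorem.

\begin{proposition}\label{prop:better}
Put $q:=\lceil T/(2\eps)\rceil$. Theorem~\ref{thm} and Remark~\ref{rem} remain
true if the last term of $\Delta$ and the third term on the right of
\eqref{lip} are replaced, respectively, by
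\[
 8dq\,e^{-\gamma^2/(8d\eps\delta^2)}\qquad\text{and}\qquad
 2\delta\sqrt{8d\eps\{1+\log(4dq)\}} .
\]
\end{proposition}

\begin{example}
Let $T=1$. Suppose that $X_n$ and $Z$ satisfy \eqref{hyp} with
$\kappa_1+\kappa_2=O(n^{-1/2}\sqrt{\log n})$, and that, for each integer
$p\ge2$ and for $Y\in\{X_n,Z\}$,
\[
 \IP(\|Y_\eps-Y\|\ge\theta)=O(\eps^{p-1}\theta^{-2p}),
 \qquad\text{uniformly in $n^{-1}<\eps<1$ and $\theta>0$.}
\]
In Example~1.10 of [BRZ], these conditions are checked for the edge and
two-star counts studied by \citet{DK2021}. The rates deduced there are
$O(n^{-1/20+a})$ in L\'evy--Prokhorov distance and $O(n^{-1/14+a})$ in bounded
Wasserstein distance, for every $a>0$.

Now apply Proposition~\ref{prop:better} with $\delta=1/2$ and $p$ large. The
choice $\eps=n^{-1/7}$, $\theta=\gamma=n^{-1/14+a}$ improves the first rate to
$O(n^{-1/14+a})$. Integrating the tail bound gives
$\IE\|Y_\eps-Y\|=O(\eps^{(p-1)/(2p)})$, so the choice $\eps=n^{-1/5}$ improves
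the second rate to $O(n^{-1/10+a})$.
\end{example}

All the smoothness that we need is supplied by the next lemma. In it, $v$ and
$b$ may be any positive numbers, and the dimension $N$ does not enter the
bounds.

\begin{lemma}\label{lem}
Let $L\colon\ID\to\IR^N$ be linear and measurable, and suppose that
\begin{equation}\label{Lcond}
 |Lw|\le v\|w\|,\qquad |L(x(I_s-I_t))|\le b\,|x|\,(t-s)^{1/2},
\end{equation}
for all $w\in\ID$, $x\in\IR^d$ and $0<s<t\le T$. Let $G$ be a standard normal
vector in $\IR^N$, let $f\colon\IR^N\to[-1,1]$ be Borel, and define
$g(w):=\IE f(Lw+G)$.
\begin{enumerate}
\item[\rm(i)] We have $\|g\|_{M^0}\le c_0(v)$, and $g\in M^0_c$ with
$c=\sqrt2\,vb$.
\item[\rm(ii)] If $|f(y+Lz)-f(y)|\le\|z\|$ for all $y\in\IR^N$ and $z\in\ID$,
then $\|g\|_{M^0}\le2+v+2v^2$, and $g\in M^0_c$ with $c=\sqrt{2/\pi}\;b$.
\end{enumerate}
\end{lemma}

\section{Proofs}

\begin{proof}[Proof of Lemma~\ref{lem}]
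For the moment, let $f$ be any bounded Borel function. The Gaussian
convolution $F(y):=\IE f(y+G)$ is infinitely differentiable, so $g=F\circ L$
is measurable and infinitely Fr\'echet differentiable. Fix $k\ge1$, and let
$\varphi$ be the density of $G/\sqrt k$. Then $F=f*\varphi*\dots*\varphi$,
with $k$ factors~$\varphi$, and placing one derivative on each factor gives
\[
 \partial_{u_1}\cdots\partial_{u_k}F
   =f*\partial_{u_1}\varphi*\dots*\partial_{u_k}\varphi,
   \qquad u_1,\dots,u_k\in\IR^N .
\]
Since $\partial_u\varphi(y)=-k\langle u,y\rangle\varphi(y)$, we have
$\int|\partial_u\varphi|=\sqrt k\,\IE|\langle u,G\rangle|=\sqrt{2k/\pi}\,|u|$.
Therefore
\begin{equation}\label{key}
 |D^kg(w)[z_1,\dots,z_k]|\le\alpha_k\,\sup|f|\,\prod_{i=1}^k|Lz_i|,
 \qquad \alpha_k:=(2k/\pi)^{k/2},
\end{equation}
which is also true for $k=0$, with $\alpha_0:=1$. Here
\[
 \alpha_1=\sqrt{2/\pi}<1,\qquad \alpha_2=4/\pi<\sqrt2,\qquad
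 \alpha_3=(6/\pi)^{3/2}<\sqrt{50/\pi}.
\]
By the mean value theorem, a bound on the third derivative also bounds the
last term in $\|g\|_{M^0}$. Thus \eqref{Lcond} and \eqref{key} give
$\|g\|_{M^0}\le c_0(v)$ when $|f|\le1$. Taking $k=2$, $z_1=x_1I_r$ and
$z_2=x_2(I_s-I_t)$ gives \eqref{smooth} with $c=\sqrt2\,vb$. This proves~(i).

For (ii), apply \eqref{key} with $f(\cdot+\lambda Lz)-f$ in place of $f$. This
function is bounded by $|\lambda|\,\|z\|$, and $g$ is replaced by
$g(\cdot+\lambda z)-g$. Dividing by $|\lambda|$ and letting $\lambda\to0$, we
get
\begin{equation}\label{key2}
 |D^{k+1}g(w)[z,z_1,\dots,z_k]|\le\alpha_k\,\|z\|\prod_{i=1}^k|Lz_i|,
 \qquad k\ge0 .
\end{equation}
The cases $k=0,1,2$ give the bound on $\|g\|_{M^0}$, and the case $k=1$ gives
\eqref{smooth} with $c=\alpha_1b$.
\end{proof}

To control the noise, we use the familiar bound
\begin{equation}\label{refl}
 \IP\Bigl(\sup_{0\le u\le t}|B(u)|\ge\lambda\Bigr)\le2d\,e^{-\lambda^2/(2dt)},
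 \qquad t,\lambda>0,
\end{equation}
which follows from the reflection principle, applied to each coordinate.

\begin{proof}[Proof of Theorem~\ref{thm}]
\emph{Step 1: coordinates.} Let $m\ge1$, $\tau:=T/m$ and $N:=(m+1)d$. Define
linear maps $L\colon\ID\to\IR^N$ and $S\colon\IR^N\to\ID$ by
\begin{align*}
 Lw&:=\frac1\delta\Bigl(w_\eps(0),\ \frac{w_\eps(\tau)-w_\eps(0)}{\sqrt\tau},\
   \dots,\ \frac{w_\eps(T)-w_\eps(T-\tau)}{\sqrt\tau}\Bigr),\\
 S(y_0,\dots,y_m)&:=\delta y_0I_0+\delta\sqrt\tau\sum_{j=1}^my_jI_{j\tau}.
\end{align*}
The map $S$ is continuous, and $L$ is measurable because $w_\eps(u)$ is a
limit of Riemann sums. The path $SLw$ is the step function
$u\mapsto w_\eps(\tau\lfloor u/\tau\rfloor)$, so that
\begin{equation}\label{SL}
 \|SLw\|\le\|w\|,\qquad \|SLw-w_\eps\|\to0\quad\text{as }m\to\infty .
\end{equation}
Since $w_\eps$ is an indefinite integral of $\{w(u+\eps)-w(u-\eps)\}/(2\eps)$,
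the Cauchy--Schwarz inequality on each grid interval gives
\begin{equation}\label{energy}
 \delta^2|Lw|^2\le|w_\eps(0)|^2
    +\frac1{4\eps^2}\int_0^T|w(u+\eps)-w(u-\eps)|^2\,du .
\end{equation}
The right side is at most $(1+T/\eps^2)\|w\|^2=\delta^2v^2\|w\|^2$. If
$w=x(I_s-I_t)$ with $|x|=1$ and $0<s<t\le T$, then $w=x\one_{[s,t)}$ on all
of~$\IR$. Hence the integral in \eqref{energy} is at most $2(t-s)$, and
\[
 \delta^2|Lw|^2\le\frac{\min\{t-s,\eps\}^2+2(t-s)}{4\eps^2}\le\delta^2b^2(t-s).
\]
Thus \eqref{Lcond} holds for every $m$, with $v$ and $b$ as in \eqref{vb}.

Let $G$ be standard normal in $\IR^N$, independent of $X$ and $Z$. Then $SG$
has the law of $u\mapsto\delta B(1+\tau\lfloor u/\tau\rfloor)$. Using
\eqref{refl} with $t=2T\ge1+T$ for the tail, and splitting off $B(1)$ for the
mean, we find that
\begin{equation}\label{noise}
 \IP(\|SG\|\ge\gamma)\le2d\,e^{-\gamma^2/(4dT\delta^2)},\qquad
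 \IE\|SG\|\le\delta\bigl(\sqrt d+\sqrt T\,\IE\|B_{[0,1]}\|\bigr).
\end{equation}
For $Y\in\{X,Z\}$, write $Y':=S(LY+G)=SLY+SG$. If $f=h\circ S$ in
Lemma~\ref{lem}, then $\IE g(Y)=\IE h(Y')$.

\medskip\noindent
\emph{Step 2: sets.} Let $\eta:=\theta+\gamma$, and take
$f:=\one_{K^\eta}\circ S$, which is the indicator of an open subset
of~$\IR^N$. By Lemma~\ref{lem}(i) and \eqref{hyp},
\[
 \IP(X'\in K^\eta)\le\IP(Z'\in K^\eta)+C_0\kappa_1+\fc_1\kappa_2 .
\]
When $\|Y'-Y\|<\eta$, we have
$Y\in K\Rightarrow Y'\in K^\eta\Rightarrow Y\in K^{2\eta}$. It follows that
\begin{align*}
 \IP(X\in K)&\le\IP(Z\in K^{2\eta})+C_0\kappa_1+\fc_1\kappa_2\\
  &\qquad+\IP(\|SLX-X\|\ge\theta)+\IP(\|SLZ-Z\|\ge\theta)+2\IP(\|SG\|\ge\gamma).
\end{align*}
By \eqref{SL}, $\|SLY-Y\|\to\|Y_\eps-Y\|$ pointwise. As $[\theta,\infty)$ is
closed, Fatou's lemma gives
\[
 \limsup_{m\to\infty}\IP(\|SLY-Y\|\ge\theta)\le\IP(\|Y_\eps-Y\|\ge\theta).
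\]
Together with \eqref{noise}, this proves \eqref{oneside}. Applying
\eqref{oneside} to both $K$ and $K^c$, we obtain
\[
 \IP(Z\in K^{-2\eta})-\Delta\le\IP(X\in K)\le\IP(Z\in K^{2\eta})+\Delta,
\]
and \eqref{sets} follows, because $K^{-2\eta}\subseteq K\subseteq K^{2\eta}$.

\medskip\noindent
\emph{Step 3: Lipschitz functionals.} Let $h\in\cH$ and $f:=h\circ S$. By
\eqref{SL}, $|f(y+Lz)-f(y)|\le\|SLz\|\le\|z\|$, so Lemma~\ref{lem}(ii)
applies. For $\eps,\delta\in(0,1)$, we have
$1\le v^2\le(T+1)\eps^{-2}\delta^{-2}$, and hence
$2+v+2v^2\le2+3v^2\le4(T+2)\eps^{-2}\delta^{-2}$. Thus \eqref{hyp} gives
\[
 |\IE h(X')-\IE h(Z')|\le4(T+2)\eps^{-2}\delta^{-2}\kappa_1+\fc_2\kappa_2 .
\]
Moreover, for $Y\in\{X,Z\}$,
\[
 |\IE h(Y')-\IE h(Y)|\le\IE\|SG\|+\IE|h(SLY)-h(Y)| .
\]
By \eqref{SL} and bounded convergence, the last term tends to
$\IE|h(Y_\eps)-h(Y)|\le\IE\|Y_\eps-Y\|$ as $m\to\infty$. Adding the three
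estimates and using \eqref{noise} proves \eqref{lip}.
\end{proof}

Apart from the size of $SG$, Steps 2 and 3 depend on the linear maps $L$ and
$S$ only through \eqref{Lcond} and \eqref{SL}. To prove
Proposition~\ref{prop:better}, it is therefore enough to change Step~1.

\begin{proof}[Proof of Proposition~\ref{prop:better}]
Divide $[-\eps,T+\eps]$ into intervals $J_1,\dots,J_m$ of equal length~$\tau$.
With $N:=md$, set
\[
 Lw:=\frac1{\eps\delta\sqrt{2\tau}}\Bigl(\int_{J_j}w(t)\,dt\Bigr)_{j=1}^m,\qquad
 (Sy)(u):=\frac\delta{\sqrt{2\tau}}\int_{u-\eps}^{u+\eps}
      \sum_{j=1}^my_j\one_{J_j}(t)\,dt .
\]
Then $SLw$ is the moving average of the function obtained by replacing $w$ by
its mean on each~$J_j$. A window $[u-\eps,u+\eps]$ cuts at most two of these
intervals, so $\|SLw-w_\eps\|\le2\tau\|w\|/\eps$, and \eqref{SL} holds. By the
Cauchy--Schwarz inequality,
\[
 |Lw|^2\le\frac1{2\eps^2\delta^2}\int_{-\eps}^{T+\eps}|w(t)|^2\,dt .
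\]
Since $T+2\eps\le2(T+\eps^2)$, this gives \eqref{Lcond}, with $v$ and $b$ as
in \eqref{vb}.

We can realize $SG$ as $u\mapsto\delta\{B_m(u+2\eps)-B_m(u)\}/\sqrt2$, where
$B_m$ is the linear interpolation of $B$ on $[0,T+2\eps]$ with mesh~$\tau$.
Then $\|SG\|$ converges, almost surely and (by domination) in mean, to
\[
 W:=\frac\delta{\sqrt2}\sup_{0\le u\le T}|B(u+2\eps)-B(u)|
   \le\sqrt2\,\delta\max_{1\le j\le q}\ \sup_{|t|\le2\eps}|B(2j\eps+t)-B(2j\eps)| .
\]
The maximum involves $2q$ Brownian paths of duration $2\eps$, so \eqref{refl}
yields
\[
 \IP(W\ge\gamma)\le\min\bigl\{1,\ 4dq\,e^{-\gamma^2/(8d\eps\delta^2)}\bigr\}.
\]
Integration gives $\IE W^2\le8d\eps\delta^2\{1+\log(4dq)\}$. In the limit
$m\to\infty$, these two bounds take the place of \eqref{noise} in Steps 2
and~3.
\end{proof}

\appendix

\section{The condition (\ref{smooth}) at time zero}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:zero}]
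If \eqref{Lcond} also holds for $s=0$, then \eqref{key} and \eqref{key2} show
that Lemma~\ref{lem} holds with $\widetilde M^0_c$ in place of $M^0_c$. For
(i) and (ii), we arrange this by changing the constant by which a path $w$ is
continued to the left of~$0$. The new constant is linear and measurable
in~$w$, and has norm at most $\|w\|$. Hence the proof of Theorem~\ref{thm}
applies to the new moving average, and only the second bound in \eqref{Lcond}
has to be checked again.

\smallskip\noindent
(i) The hypothesis and the conclusions are invariant under translation by a
constant path, so we may take $x_0=0$. Continue every path by zero on the
left. This does not change $X_\eps$ or $Z_\eps$. The continuation of $I_s-I_t$
is now $\one_{[s,t)}$ even when $s=0$, so the calculation following
\eqref{energy} covers this case too.

\smallskip\noindent
(ii) Continue $w$ on the left by $\bar w:=\eps^{-1}\int_0^\eps w(t)\,dt$, and
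call the new moving average~$\widetilde w_\eps$. At most half of any window
lies to the left of $0$, and $w_\eps(0)=\{w(0)+\bar w\}/2$. Therefore
\[
 \|\widetilde w_\eps-w_\eps\|\le\tfrac12|\bar w-w(0)|=|w_\eps(0)-w(0)|,
 \qquad\text{and so}\qquad \|\widetilde w_\eps-w\|\le2\|w_\eps-w\| .
\]
Now let $w=x(I_s-I_t)$, with $|x|=1$ and $0\le s<t\le T$. Its continuation is
$x\chi$, where $0\le\chi\le1$, $\int_0^\infty\chi=t-s$ and
$\int_{-\eps}^0\chi=\int_0^\eps\chi$. Thus the integral in \eqref{energy} is
at most $\int_\eps^\infty\chi+\int_{-\eps}^\infty\chi=2(t-s)$, and
$|\widetilde w_\eps(0)|^2=|\bar w|^2\le(t-s)/\eps$. This gives
\[
 \delta^2|Lw|^2\le\frac{4\eps+2}{4\eps^2}\,(t-s)\le\delta^2(2b)^2(t-s).
\]
So \eqref{Lcond} holds with $2b$ in place of $b$, which doubles $\fc_1$
and~$\fc_2$.

\smallskip\noindent
(iii) Take $d=1$, $\eps=1/2$ and $0<\rho<1/2$. Let
$\zeta(u):=\max\{1-u/\rho,0\}$, and consider the deterministic continuous
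processes $X:=\zeta/2$ and $Z:=-\zeta/2$. We have
$0\le\zeta_\eps\le\frac12+\rho$ on $[0,T]$, and $\zeta_\eps\ge\frac12-\rho$ on
$[0,\rho]$. Hence
\[
 \|X_\eps-X\|=\|Z_\eps-Z\|\le\tfrac14+\tfrac12\rho .
\]

Let $h\in\widetilde M^0_c$, and put $\psi(\lambda):=h(\lambda\zeta)$ for
$\lambda\in\IR$. For $r,t\in[0,\rho]$, condition \eqref{smooth} with $s=0$
gives $|D^2h(w)[I_0-I_r,I_0-I_t]|\le2c\sqrt\rho$. Since $\zeta$ is the uniform
limit of the averages $k^{-1}\sum_{j=1}^k(I_0-I_{j\rho/k})$, it follows that
$|\psi''|\le2c\sqrt\rho$. Taylor's formula with step $\ell:=\rho^{-1/4}$, as
in the proof of Landau's inequality, now shows that
\[
 |h(X)-h(Z)|\le\sup|\psi'|\le\frac2\ell\sup|\psi|+\frac\ell2\sup|\psi''|
   \le\rho^{1/4}\bigl(2\|h\|_{M^0}+c\bigr).
\]
Thus \eqref{hyp} holds on $\widetilde M^0_c$ for every $c>0$, with
$\kappa_1=2\rho^{1/4}$ and $\kappa_2=\rho^{1/4}$.

Multiply the two norms by $\beta\in[1,2)$ and $\kappa_2$ by any constant, and
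let first $\rho$ and then $\delta$ tend to zero. In \eqref{sets}, take
$K:=\{w\colon w(0)\ge1/2\}$, $\beta/4<\theta<1/2$ and $\gamma:=1/2-\theta$.
Then $Z\notin K^{2(\theta+\gamma)}$, so the right side tends to $0$, whereas
the left side equals~$1$. In \eqref{lip}, take $h(w):=H(w(0))$, where $H$ is
smooth, $|H|\le1$, $|H'|\le1$ and $H(y)=y$ for $|y|\le1/2$. The right side has
upper limit at most $\beta/2<1$, and the left side again equals~$1$.
\end{proof}

\end{document}
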